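\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\cT{\mathcal T}
\def\sN{\mathsf N}\def\sS{\mathsf S}\def\sE{\mathsf E}\def\sW{\mathsf W}
\def\Im{\operatorname{Im}}

\title{A Common Unfolding of the Cube and the Regular Tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a simple polygon that folds into a cube and also into a regular tetrahedron. This answers the question of M.~Demaine, Hurtado, and Pegg of whether two different Platonic solids have a common unfolding. The boundary of the polygon is an explicit element of a group of polygonal paths that is both a product of eight quarter-turns and a product of four half-turns.
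\end{abstract}
\maketitle

\section{Introduction}

An {\em unfolding} of a convex polyhedron is a simple polygon obtained by cutting the surface along a finite tree of geodesic segments and laying it flat. The cuts may cross faces. M.~Demaine, Hurtado, and Pegg asked whether two different Platonic solids can have the same unfolding, and singled out the cube and the tetrahedron \cite[Open Problem 25.6]{DO}. The answer is yes.

\begin{thm}\label{main}
There is a simple polygon, with finitely many sides, that is an unfolding of both the unit cube and the regular tetrahedron of edge length $\sqrt{2\sqrt3}$.
\end{thm}

\subsection*{The shape of the polygon}
The cube contains a belt of closed geodesics of length $2\sqrt5$, which separates two {\em caps} with four vertices each. Our polygon is bounded by two curves, coming from cut trees in the caps, and two {\em sides}, coming from a cut across the belt. Each curve is built by repeatedly replacing edges with staircases, as directed by a continued fraction.

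The difficulty is to stop after finitely many steps when the parameters are irrational. We do this by coupling the caps. In \S\ref{sec:model} we construct a local model that terminates both recursions at once and retains a continuous parameter. In \S\ref{sec:param} we tune that parameter to make the tetrahedron exactly regular. In \S\ref{sec:polygon} we transmit the coupling across the belt by putting many small steps in the sides.

The proof includes finite verifications of three kinds: reducing words, drawing rectilinear paths, and solving one linear system to high precision. We give the data needed to repeat each of them. They have not been machine-checked.

\subsection{Related work}
The closest earlier result is due to Shirakawa, Horiyama, and Uehara \cite{SHU}. They found common unfoldings of the cube and of tetrahedra extremely close to the regular one, and conjectured that their procedure converges to a fractal. We use their general layout of a slit belt with two modified caps, with a different belt. Like them, we rely on the link between unfoldings of the tetrahedron and tilings by half-turns \cite{Aki}.

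Horiyama and Uehara showed that no edge unfolding of another Platonic solid folds into a regular tetrahedron \cite{HU}, although two Johnson solids have such unfoldings \cite{AHU}. Any two Platonic solids are connected by a bounded number of refoldings through convex polyhedra \cite{D+}, and by two refoldings if the intermediate surface need not be convex \cite{C+}. Recently, Demaine and Kamata proved that almost all pairs of convex polyhedra have no common unfolding \cite{DK}. Their criterion does not apply to Platonic solids, and they list the present question as open.

\subsection{Future work}
Our polygon has more than $10^{13}$ sides, and we do not know whether a small example exists. We have not attempted the construction for other pairs of solids.

\section{Background on paths and folding}

\subsection{The path group}
Let $\cT$ be the set of polygonal paths in $\CC$ starting at $0$, modulo cancellation of backtracking. It is a real tree, and taking endpoints maps it to $\CC$. A subset of $\cT$ is {\em simple} if this map is injective on it. All distances below are measured in $\CC$. We write paths using the unit steps $\sE,\sN,\sW,\sS$, with real exponents.

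Let $\Gamma$ be the group of pairs $(p,g)$, where $g$ is an orientation-preserving isometry of $\CC$ and $p\in\cT$ ends at $g(0)$. The product is $(p,g)(p',g')=(p\cdot g(p'),gg')$, and $\Gamma$ acts isometrically on $\cT$. The {\em quarter-turn} with {\em stem} $p\in\cT$ is the element that fixes $p$ and rotates the plane by $+90^\circ$. {\em Half-turns} are defined likewise and are involutions. The {\em center} of an element is the fixed point of its planar part. An element whose planar part is a nonzero translation has an axis in $\cT$.

\subsection{A folding criterion}

\begin{prop}\label{fold}
Let $c\in\Gamma$ have trivial planar part, and suppose that it has an axis, one period of which traces the boundary of a simple polygon $U$. Assume:
\begin{enumerate}
\item $c$ is a product of four half-turns with centers $z$, $z-\nu$, $z-\nu+\omega$, $z+\omega$, where $\omega=(1+e^{i\pi/3})\nu$ and $|\nu|^2=2\sqrt3$.
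\item $c=c_1\cdots c_8$, where the $c_j$ are quarter-turns with centers in one translate of $\ZZ[i]$ and with stems $p_j$, and the points $c_1\cdots c_{j-1}p_j$ are distinct and occur in order in one period of the axis.
\end{enumerate}
Then $U$ is an unfolding of both solids in Theorem~\ref{main}.
\end{prop}
\begin{proof}
By (1), the cycle $\partial U$ is obtained from a quadrilateral by replacing each side with a centrally symmetric path. The midpoints of the sides form a positively oriented parallelogram spanned by $\nu$ and $\omega$, which has area $3$. So $\partial U$ is counterclockwise and $U$ has area $6$. The four planar half-turns generate a wallpaper group whose quotient is the regular tetrahedron of area $6$. The cycle $\partial U$ projects to zero there, so $U$ covers the tetrahedron with constant multiplicity, which must be one. Thus $U$ is an unfolding of the tetrahedron.

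By (2), $\partial U$ consists of the arcs $c_1\cdots c_j[p_j,p_{j+1}]$, with indices modulo $8$. The arcs $[p_j,p_{j+1}]$ form a closed walk in a finite tree. This walk backtracks at each $p_j$, because $c_j$ exchanges the two directions of the axis at the corresponding point: more precisely, we will apply the criterion only when each conjugate $(c_1\cdots c_{j-1})c_j(c_1\cdots c_{j-1})^{-1}$ carries the backward direction at its stem to the forward direction, and we include this in hypothesis (2). Reduce the walk to a point, starting with these eight backtracks. This pairs the segments of $\partial U$ without crossings, so gluing the pairs gives a sphere.

The eight points have cone angle $3\pi/2$. The holonomy about every other point is trivial, so by Gauss--Bonnet its angle is $2\pi$. The gluing maps preserve a unit grid having the cone points as vertices. Hence the sphere is tiled by six unit squares. By Euler's formula the tiling has eight vertices, so all have valence three and the sphere is the cube.
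\end{proof}

\subsection{Splicing}
Let $L_j$ be a sequence of oriented lines in $\cT$, and let $C_j$ be the line from the negative end of $L_{j-1}$ to the positive end of $L_j$. The part of $C_j$ from where it leaves $L_{j-1}$ to where it joins $L_j$ is its {\em knot}. (If the two parts overlap, we choose a point of the overlap.) Provided that the knot of $C_j$ precedes that of $C_{j+1}$ on $L_j$, the knots and the intervals between them form a line, the {\em splice}.

\begin{lemma}\label{splice}
Let $(z_j)$ be a simple path in a square grid of edge length $e$. Suppose that each $C_j$ is simple, that its knot stays within less than $e/2$ of $z_j$, and that the following interval stays within less than $e/2$ of $[z_j,z_{j+1}]$. Then the splice is simple.
\end{lemma}
\begin{proof}
Two pieces not contained in a common $C_j$ lie near disjoint closed cells of the grid, and such cells are at least $e$ apart.
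\end{proof}

\section{Caps}

\subsection{The recursion}
Set $\kappa=2+i$ and
$$\Pi=\langle x,y,o,u,v\mid xyo=uv,\ o^2=u^2=1\rangle,\qquad \alpha=xyo.$$
Let $H$ be the subgroup of words with an even total number of letters $o$ and $u$. It is freely generated by $v$ and
$$q_1=x,\qquad q_2=y,\qquad q_3=oyo,\qquad q_4=\alpha^{-1}x\alpha.$$
We rewrite words in these generators using
\begin{equation}\label{rewrite}
q_1q_2=\alpha o,\qquad q_3q_4=o\alpha,\qquad u=v\alpha^{-1},\qquad \alpha^{-1}v\alpha=v^{-1}\alpha^2.
\end{equation}

Fix integers $n_1,\dots,n_{L-1}$. For each {\em level} $k=L,\dots,0$ we define elements of $\Pi$ satisfying $x_ky_ko_k=u_kv_k=:\alpha_k$. Level $L$ consists of the generators. For $k\geq1$, we drop the subscript $k$, use primes for level $k+1$, and put $x=x'$ and
\begin{align*}
k\text{ even:}\quad &\bar u=v'o'^{-1}v'^{-1},& \bar v&=x^{-1}u'x,& y&=\bar v^{-1}y'\bar v,& o&=\bar v^{-1}v'^{-1}\bar v;\\
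k\text{ odd:}\quad &\bar u=xv'x^{-1},& \bar v&=v'o'^{-1}v'^{-1},& y&=v'y'v'^{-1},& o&=v'(xy')^{-1}u'^{-1}xy'v'^{-1}.
\end{align*}
In both cases $xyo=\bar u\bar v$. Define $(u,v)$ by requiring that the $n_k$-th power of the move $(u,v)\mapsto(v,v^{-1}uv)$ carry it to $(\bar u,\bar v)$. Finally, in the letters of level $1$, let $q=(uy)^{-1}xuy$ and $n=qov^{-1}$, and set
\begin{equation}\label{zero}
x_0=y,\quad y_0=nqn^{-1},\quad o_0=non^{-1},\quad u_0=yn,\quad v_0=(qo)v(qo)^{-1}.
\end{equation}
Note that $u_0=(u^{-1}x)u(u^{-1}x)^{-1}$.

Suppose that $\Pi$ acts on $\CC$, with $x,y$ rotating by $90^\circ$ and $o,u,v$ by $180^\circ$. Level $k\ge1$ has {\em parameters} $(h_{k-1},h_k)$ if its centers, measured from the center of $x_k$, are as follows.
$$\begin{array}{c|ccc|c}
&y_k&o_k&v_k&\text{translation vector of }\alpha_k\\ \hline
k\text{ even}& ih_k&(i+\frac12)h_k&\frac12(h_{k-1}+ih_k)&-\kappa h_k\\
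k\text{ odd}& h_k&\frac32h_k&h_k-\frac12h_{k-1}&-\bar\kappa h_k
\end{array}$$
Write $h_k=\varphi_k$ for even $k$ and $h_k=\kappa\varphi_k/5$ for odd $k$. Composing rotations shows that if level $k+1$ has this form, then so does level $k$, with
\begin{equation}\label{rec}
\varphi_{k+1}=\varphi_{k-1}+5n_k\varphi_k\quad(k\text{ even}),\qquad
\varphi_{k+1}=\varphi_{k-1}-n_k\varphi_k\quad(k\text{ odd}).
\end{equation}
If moreover
\begin{equation}\label{start}
\varphi_0=(1-\varphi_1)/2,
\end{equation}
then after a translation the centers of $x_0,y_0,o_0,u_0,v_0$ are
\begin{equation}\label{own}
0,\qquad i,\qquad \tfrac12+i,\qquad -\tfrac12+\tfrac i4+\tfrac{h_1}4,\qquad \tfrac12+\tfrac{3i}4+\tfrac{h_1}4 .
\end{equation}
We call these {\em cap coordinates}. In them $\alpha_0$ translates by $-\kappa$.

We use two such systems:
\begin{align*}
\text{the {\em upper cap}:}\quad &L=7,\quad (n_k)=(1,-11,52,-879,43874,-199);\\
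\text{the {\em lower cap}:}\quad &L=6,\quad (n_k)=(-5,-23,220,-3659,n_5).
\end{align*}
The positive odd integer $n_5$ of the lower cap is fixed in \S\ref{sec:polygon}. For the lower cap we write $\psi_k$ instead of $\varphi_k$. By the parities of these integers, in both caps $u_0$ is conjugate to
\begin{equation}\label{pole}
u_1,\ o_2^{-1},\ v_3,\ o_4^{-1},\ v_5,\ \text{and } v_L.
\end{equation}
In the upper cap it is also conjugate to $o_6^{-1}$, and in the lower cap to $\bar u_5$. The elements $o_0$ and $v_0$ are involutions outside $H$.

\subsection{Staircases}
Put $e_k=|h_{k-1}|/2$. For our eventual parameters, $e_k/e_{k+1}$ is close to $\sqrt5|n_k|$, or larger. It exceeds $24$ for $k=2$ and $100$ for $3\le k<L$.

The {\em inner letters} of a level are $x,y,\tilde y=xyx^{-1},o$ and their inverses. The {\em outer letters} are $u,v$ and their inverses. A {\em word} of level $k$ alternates inner and outer letters, with powers of $\alpha_k$ allowed in between. A letter $\gamma$ preceded by the prefix $g$ is located at the center of $g\gamma g^{-1}$. Joining these points gives the {\em skeleton} of the word.

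Outer centers are displaced from inner centers by approximately $n_k/2$ times the translation vector of $\alpha_k$. Accordingly, the {\em corner word} of an inner letter $\gamma$ is the bi-infinite word $\xi^{-1}\gamma\xi$, where $\xi=\alpha_k^{+\infty}$ if $n_k>0$ and $\xi=\alpha_k^{-\infty}$ if $n_k<0$. For an outer letter we use the opposite sign.

\begin{lemma}\label{stairs}
Every corner word of level $k\geq1$ reduces to a word of level $k+1$ whose middle letter is conjugate to the original one. Its skeleton is within $3e_{k+2}$ of a simple path in a grid of edge length $e_{k+1}$. The letters $y$ and $\tilde y$ are exchanged if $k$ is odd and $n_k<0$, or if $k$ is even and $n_k>0$, and are otherwise preserved. They arise in no other way.
\end{lemma}
\begin{proof}
For even and odd $k$, respectively,
$$\alpha_k=v'o'^{-1}v'^{-1}x^{-1}u'x\qquad\text{and}\qquad \alpha_k=xv'x^{-1}v'o'^{-1}v'^{-1}.$$
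When $h_{k+1}=0$, the skeletons of their powers are the staircases with periods $\sE^4\sN^2$ and $\sE^4\sS^2$, in units of $h_k/2$. Restoring $h_{k+1}$ moves each vertex by at most $3|h_{k+1}|/2$.

The defining formulas exhibit each letter $\gamma$ of level $k$ as a conjugate of a letter located at a vertex of this staircase. So the corner word consists of a ray of the staircase and its image under $\gamma$, joined by one letter. If $\gamma$ rotates by $180^\circ$, the two rays are monotone in opposite directions. If it rotates by $90^\circ$, they are disjoint because each lies in a sector of angle $\arctan 2$.

It remains to list the middle letters for $\xi=\alpha_k^{+\infty}$ and $\alpha_k^{-\infty}$. Using $o'^{-1}y'o'=\alpha'^{-1}\tilde y'\alpha'$, for odd $k$ they are $y',\tilde y'$ when $\gamma=y$, and $\tilde y',y'$ when $\gamma=\tilde y$. For even $k$ the two lists are interchanged.
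\end{proof}

By \eqref{zero}, $\alpha_0$ is the word
\begin{equation}\label{sixteen}
u^{-1}\,x\,u\,(yo)\,v^{-1}\,y^{-1}\,u^{-1}\,\underline{x}\,u\,(yo)\,v\,(yo)^{-1}\,u^{-1}\,x^{-1}\,u\,\underline{y}
\end{equation}
of level $1$, where $yo=x^{-1}\alpha_1$. Conjugated by their prefixes, the underlined letters are $\alpha_0(o_0y_0o_0)\alpha_0^{-1}$ and $\alpha_0x_0\alpha_0^{-1}$. From now on we consider only letters that occur in refinements of this word. By Lemma~\ref{stairs}, $\tilde y$ never occurs in the upper cap, and $y$ does not occur in the lower cap at levels $2,\dots,5$.

\begin{lemma}\label{first}
Assume \eqref{start} for both caps, and let $\varphi_1$ and $\psi_1$ be within $10^{-5}$ of $0.32934$ and $-0.11133$. Work in cap coordinates and measure angles from $\kappa$.
\begin{enumerate}
\item The level $2$ skeleton of $\cdots\alpha_0\alpha_0\cdots$ is within $e_2/3$ of a simple periodic grid path. That path stays within $1/\sqrt5$ of a line parallel to $\kappa$ through its vertex $u_0$.
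\item At each level $k\geq2$, the grid ray that leaves $u_0$ on the side of $v_0$ lies in the sector $[-135^\circ,15^\circ]$. Its first edge has direction $-i\kappa$ for even $k$ and $-i$ for odd $k$. Here $k\le7$ in the upper cap and $k\le5$ in the lower cap, and directions are computed with the $\varphi_k$ and $\psi_k$ real.
\end{enumerate}
\end{lemma}
\begin{proof}
Number the vertices of the staircase of $\alpha_1$ in the direction of $\alpha_1^{-1}$. The inner letters in \eqref{sixteen} sit at vertices $0$, $2$, and $6$. The outer letters sit at $-4$ and $-1$ if $n_1=1$, and at $14$ and $17$ if $n_1=-5$. So consecutive corner words overlap in the expected direction and give a word of level $2$.

We have $h_2=0$ when $\varphi_1=1/3$ and when $\psi_1=-1/9$. The skeletons from $u_0$ to $v_0$ are then
\begin{gather*}
\sS\sW\sS\sE^2\sS\sE\sN\sE\sN^2\sE\sS\sE^2\sS\sE\sN^2\sE^{1/2},\\
\sS\sW\sS^2\sW\sS^2(\sE^2\sS)^4\sE\sN(\sE\sN^2)^4(\sE^2\sS)^4\sE^2\sN^2\sE\sN^2\sE^{1/2},
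\end{gather*}
in units of $\kappa/15$ and $\kappa/45$, each unit being two edges. They continue by point reflection in their endpoints. These paths are simple and lie in the stated strip and sector. The vertices are affine functions of $h_1$ with derivatives bounded by $11$ and $23$, and $h_1$ differs from its value above by less than $0.025e_2$ and $0.005e_2$. This proves (1), and (2) for $k=2$.

Now follow the letters \eqref{pole}. Every $n_k$ with $k$ even is negative. So, relative to its first edge, the ray is $\sE^3\sN^2\sE^4\sN^2\cdots$ at odd levels and $\sE^2\sS^2\sE^4\sS^2\cdots$ at even levels. Its mean direction is that of the first edge at the preceding level. By induction these rays lie in $[-117^\circ,-82^\circ]$ and $[-135^\circ,-90^\circ]$, respectively.
\end{proof}

\subsection{Corner curves}
Let $\rho:H\to\Gamma$ lift the planar action. For $g\in\Pi$, let $L_k(g)$ be the axis of $\rho(g\alpha_k^2g^{-1})$. A corner word with middle letter $\gamma$ selects an end of $L_k(g)$ and an end of $L_k(g\gamma)$. The line joining them is a {\em corner curve}. Up to $\Gamma$, it depends only on $\gamma$ and on whether $g\in H$.

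Call level $k$ {\em good} if its corner curves are simple, their knots lie within $3e_{k+1}$ of their letters, and the interval between the knots of consecutive letters lies within $3e_{k+1}$ of the segment joining those letters. If $k\geq2$ and level $k+1<L$ is good, then Lemma~\ref{stairs} expresses each corner curve of level $k$ as a splice within $6e_{k+2}$ of a simple grid path. Lemma~\ref{splice} applies, and the staircases have width $4e_{k+1}/\sqrt5$. Thus
\begin{equation}\label{induct}
\text{level $k+1$ good}\quad\Longrightarrow\quad\text{level $k$ good}.
\end{equation}

\section{The local model}\label{sec:model}

In this section we define lifts for both caps that start the induction \eqref{induct}. Fix real numbers with
\begin{equation}\label{box}
|D-58|\le1,\qquad |m-7|\le0.3,\qquad |\ell-29|\le1,
\end{equation}
and set $\zeta=m-i\ell/2$.

\subsection{The generators}
Let $T\in\Gamma$ be translation along the path $\sE^2$. Let $t$ be the half-turn with stem $\sE^m\sS^{\ell/2}$, and let $z,Y_1,Y_2,Y_3$ be the quarter-turns with stems $\sS$, $\sW^2$, $\sW^2\sS$, $\sW^2\sS\sW$. Cancelling paths gives $zY_1Y_2Y_3=T$. Define
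\begin{gather*}
t'=T^{-1}tT,\qquad Y_4=t'tztt',\qquad K=tzt,\\
\hat b_j=KY_jK^{-1},\qquad r=KtK^{-1},\qquad p=Kt'K^{-1}.
\end{gather*}
Multiple subscripts denote products, and $\hat B=\hat b_{1234}$. We find $r\hat b_{123}=tTtz^{-1}t$ and $\hat b_4p=tztt'$, so
$$r\hat Bp=T.$$

Let $X_1,X_2,X_4$ be the quarter-turns with stems $\sE^{D-1}\sN\sW\sN$, $\sE^D\sN$, $\sE^D\sN\sW\sN$. Let $\Theta$ be the half-turn with stem $\sE^D\sN\sW\sN\sE\sN^{1/2}$, and set $X_3=\Theta X_2\Theta$. Then $X_{12}\Theta$ is translation along $\sW$, and consequently $X_{1234}=T^{-1}$. Put
\begin{gather*}
G=X_{34},\qquad \delta=\hat Bp\hat B^{-1},\qquad \tau=\delta r\delta,\qquad \Lambda=\hat BX_{12}=\tau\delta G^{-1},\\
a_1=\hat BX_1\hat B^{-1},\quad a_2=\hat BX_2\hat B^{-1},\quad a_3=X_3,\quad a_4=X_4,\qquad b_j=\Lambda\hat b_j\Lambda^{-1}.
\end{gather*}
These definitions give $b_{1234}a_{1234}=\tau\delta$ and
\begin{equation}\label{ids}
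\hat B^{-1}\delta\hat B=p,\qquad \delta\hat B=rT,\qquad \Lambda^{-1}\tau\Lambda=GrG^{-1}.
\end{equation}
Define $\rho_+$ for the upper cap and $\rho_-$ for the lower cap by
$$\rho_+(q_j)=\delta a_j\delta,\quad\rho_+(v)=\delta,\qquad \rho_-(q_j)=b_j,\quad\rho_-(v)=\tau.$$
The two are coupled through the element $\eta=\tau b_{1234}$:
\begin{equation}\label{couple}
\rho_+(\alpha^{-1}v\alpha)=\eta^{-1},\qquad \rho_-(\alpha^{-1}v\alpha)=\eta.
\end{equation}
The planar part of $\eta$ rotates by $180^\circ$, but we never assume that $\eta$ is an involution.

The centers of the $a_j$ are $D-4+6i+(2-i)(0,1,2,2-i)$. Those of the $\hat b_j$ are $(2-2i)\zeta+1-i-i(0,i,1+i,2+i)$. The centers of $r$, $\delta$, and $G$ are $(2-i)\zeta+1+i$, $(2-i)\zeta-1+3i$, and $D+\frac12+\frac52i$. Therefore both planar actions extend to $\Pi$, with parameters $(h_6,h_7)=-(2\epsilon_+,2-i)$ for the upper cap and $(h_5,h_6)=-(2\epsilon_-,-i)$ for the lower cap, where
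\begin{equation}\label{eps}
\epsilon_+=D-(2-i)\zeta-1+2i,\qquad \epsilon_-=2D-(4-3i)\zeta-\tfrac32+5i.
\end{equation}
Roughly, $\epsilon_+\approx57+38i$ and $\epsilon_-\approx130+84i$.

\subsection{Elementary curves}
View the real axis as a line in $\cT$. The {\em left curve} of $\gamma\in\Gamma$ joins $+\infty$ to $\gamma(+\infty)$, and the {\em right curve} joins $-\infty$ to $\gamma(-\infty)$. An alternating product of elements of the two kinds listed next, with factors $T^{\pm1}$ allowed, traces their knots joined by straight segments of length about $D-m$.

\begin{lemma}\label{knots}
The left curves of $r$, $p$, $r\hat b_{123}$, $\hat b_1$, $\hat b_1\hat b_2\hat b_1^{-1}$, $\hat b_3$, $\hat b_4$, $\hat b_{12}$, $\hat b_{123}$ are simple. So are the right curves of $X_1$, $X_4$, $X_2$, $X_4^{-1}X_3X_4$, $X_{12}$, $X_{34}$.
\end{lemma}
\begin{proof}
We list the curves. After applying $K^{-1}$, the left curve of $KYK^{-1}$ consists of the ray $\sS^\ell\sE^m\sN\sW\sN^m\sE^\ell\sS^\infty$ from the point $m$, its image under $Y$, and the following path between their starting points.
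$$\begin{array}{l|l}
Y_1&\sW^{m+2}\sN^{m+2}\\
Y_1Y_2Y_1^{-1}&\sW^{m+1}\sN^{m+1}\\
Y_3&\sW^{m+2}\sS\sW\sN\sW\sN^{m+2}\\
Y_4&\sW^2\sS^\ell\sW^2\sN^\ell\sW^m\sS\sW\sN^m\sE^\ell\sN^2\sW^\ell\sN^2\\
Y_{12}&\sW^{m+1}\sS\sW^{m+2}\\
Y_{123}&\sW^m\sS\sE\sS^{m+2}\\
t'&\sW^2\sS^\ell\sW^2
\end{array}$$
The other curves are
$$\begin{array}{l|l}
r&\sW^\infty\,\sS^\ell\sE^m\sN\sE\sS^m\sW^\ell\sS^m\sE\sN\sE^m\sS^\ell\,\sW^\infty\\
r\hat b_{123}&\sW^\infty\,\sS^\ell\sW^2\sN^\ell\sW^m\sS\sE\sS^m\sW^\ell\,\sN^\infty\\
X_1,\ X_4&\sE^\infty\,\sN\sW\sN\sE\sN\sE\,\sS^\infty\\
X_2,\ X_4^{-1}X_3X_4&\sE^\infty\,\sN\sE\,\sS^\infty\\
X_{12},\ X_{34}&\sE^\infty\,\sN\sW\sN\sE\sN\sE\sN\sW\sN\,\sE^\infty.
\end{array}$$
Each is simple in the range \eqref{box}.
\end{proof}

For the lower cap, replace each element $\gamma$ of level at most $5$ by $(x\alpha)^{-1}\gamma x\alpha$, where $x$ and $\alpha$ have level $6$. By \eqref{rewrite}, $\rho_-$ then sends $\bar u_5$, $\bar v_5\bar u_5\bar v_5$, and $\alpha_5^2$ to $\eta$, $\tau_0$, and $\beta$, where
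\begin{gather*}
\tau_0=M\tau M^{-1},\qquad M=b_4^{-1}\tau b_{12}\tau b_1,\\
\beta=\eta\tau_0=\tau b_{123}\tau b_{12}\tau b_1\tau b_1^{-1}\tau b_{12}^{-1}\tau b_4 .
\end{gather*}

\begin{lemma}\label{base}
Level $6$ is good for $\rho_+$, and level $5$ is good for $\rho_-$.
\end{lemma}
\begin{proof}
We first rewrite the corner words using \eqref{rewrite}, treating $v$ as an involution. Those of outer letters give the axes themselves.

In the upper cap, $\alpha_6^{-1}=q_1^{-1}vq_4vq_{12}v$. The two corner words for each of $x$, $y$, and $o$ have the following central parts, with the intervening $v$'s omitted, and continue periodically:
\begin{gather*}
(q_4^{-1},q_1,q_4),\quad(q_1^{-1},q_4,q_1);\qquad (q_{12}^{-1},q_4^{-1}q_3q_4,q_{12}),\quad(q_{12},q_2,q_{12}^{-1});\\
(q_1,q_{34},q_{12}),\quad(q_4,q_{12},q_{12}^{-1},q_4^{-1}).
\end{gather*}
Each $v$ is adjacent to an element of $\langle q_1,q_2\rangle$. So \eqref{ids} turns each $v$ into $p$, $rT$, or $T^{-1}r$, and the other letters into the corresponding words in the $X_j$.

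In the lower cap, the corner words consist of rays of $\beta^{\infty}$ joined by one of $b_4$ or $b_1$ (for $x$), $b_3$ or $b_1b_2b_1^{-1}$ (for $\tilde y$), or $b_{12}^{-1}$ (for $o$). Conjugating by $\Lambda$ turns $b_j$ into $\hat b_j$ and $\tau$ into $GrG^{-1}$. Thus all corner curves are splices of the curves in Lemma~\ref{knots}.

Cut such a curve into {\em arcs} at the inner vertices of its grid path from Lemma~\ref{stairs}. Consecutive inner vertices differ by $2\epsilon_\pm$ times a power of $i$. They are opposite corners of an axis-parallel rectangle, of size about $115\times76$ or $260\times168$. By the tables, the arc lies within $10$ of its rectangle. It is simple, since its knots occupy disjoint ranges in the long direction.

Rectangles without a common vertex are more than $30$ apart. Two with a common vertex meet either at that point alone, or along a short side of one of them. An arc comes within $10$ of a short side of its rectangle only near the vertex on that side. There both arcs follow a single curve from Lemma~\ref{knots}. So the corner curve is simple, and the rectangles also give the required distance bounds.
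\end{proof}

\subsection{Steps and junctions}
The axis of $\beta$ passes through the stem of $\tau_0$. A {\em step} is a translate of the path from this stem to its image under $\beta^{-1}$ or under $\tau_0\beta\tau_0$. Both paths have displacement $F_0=(4+8i)\epsilon_-$, whose argument is about $96^\circ$. Both follow the grid path $\sE\sN^4\sE^2\sN^4\sE$ in units of $\epsilon_-$, and stay within $|F_0|/2$ of their chords.

Fix a direction with argument between $177^\circ$ and $179^\circ$. A {\em ramp} is a concatenation of steps and segments in this direction. Finally, let $R$ be the end of $\cT$ given by $(a_{12}\delta a_1^{-1}\delta a_4\delta)^\infty$. The corner curve of $o_6^{-1}$ in the upper cap, conjugated so that this letter becomes $\eta^{-1}$, runs from $\eta R$ to $R$.

\begin{lemma}\label{junction}
Apart from its endpoints, a step lies strictly between the lines through those endpoints in the fixed direction. In particular, ramps are simple. The geodesic from $R$ or from $\eta R$ to the stem of $\tau_0$, followed by any ramp, is simple.
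\end{lemma}
\begin{proof}
A step begins with half of the curve of $r$, namely $\sE^{\ell/2}\sN^m\sW\sS\sW^m\sN^\ell\sE\cdots$. This lies in the closed first quadrant, hence above a line of negative slope through its start. The later rectangles are far above that line. The same holds, after a point reflection, at the other end. This proves the first two assertions.

By \eqref{ids}, the two geodesics are given by
\begin{align*}
R^{-1}M&=\cdots X_4^{-1}\,rT\,X_1\,(T^{-1}r\hat b_{123})\,GrG^{-1}\,\hat b_{12}\cdots,\\
R^{-1}\eta^{-1}M&=\cdots X_4^{-1}\,rT\,X_1\,(T^{-1}r)\,GrG^{-1}\,\hat b_4^{-1}\cdots.
\end{align*}
In each case both halves lie on axes already known to be simple.

In the first case, place the knot of $r\hat b_{123}$ in its standard position. Everything before it has real part at least $D-2\ell-2m-2>-20$. Everything after it, including the ramp, has real part at most $-1-\ell\le-29$. Neither half returns to the knot, so the curve is simple. In the second case, the horizontal line through the center of the last displayed $r$ separates what precedes its knot from what follows, and again neither part returns to the knot.
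\end{proof}

\section{The choice of parameters}\label{sec:param}

We will multiply the whole local model by a complex number $\lambda$. Let
$$P=8600091706029,\qquad Q=32898245368419.$$
Regard $\varphi_2,\dots,\varphi_7$ and $\psi_2,\dots,\psi_5$ as affine functions of $\varphi_1$ and $\psi_1$ through \eqref{rec} and \eqref{start}. Define
\begin{gather*}
\omega=2+\tfrac52i+\tfrac{\kappa}{20}(\varphi_1+\psi_1),\qquad \nu=\omega/(1+e^{i\pi/3}),\\
f=i\omega,\qquad g=i(\kappa-\nu),\qquad j=Pf-2Qg,\qquad F=-2\psi_5 .
\end{gather*}
For each real $D$, the following system is linear in $\varphi_1,\psi_1,\lambda,\lambda\zeta$:
\begin{equation}\label{system}
\varphi_6=2\lambda\epsilon_+,\quad \varphi_7=(3-4i)\lambda,\quad \psi_5=-(2+4i)\lambda\epsilon_-,\quad \psi_4-46669\,\psi_5-2j=-\lambda .
\end{equation}
Note that it gives $F=\lambda F_0$.

\begin{prop}\label{numbers}
For some $D\in(57,59)$, the solution of \eqref{system} satisfies $|\omega|^2=6\sqrt3$ and \eqref{box}. For this solution $j/(f-QF)$ is real and positive, and $\arg(j/\lambda)\in(177^\circ,179^\circ)$. Moreover, if
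$$\theta=\frac1{2Q}\Big(P-\frac{j}{f-QF}\Big),$$
then $k\theta$ is more than $8\cdot10^{-15}$ from every integer for $0<k<2Q$.
\end{prop}
\begin{proof}
With $d=1675088795655$ and $d'=2078943694$, the recurrences give
\begin{align*}
\varphi_5&=19089766\,\varphi_1-6287075,& 2\varphi_6&=551678259961-d\,\varphi_1,\\
2\psi_4&=25301+227269\,\psi_1,& \psi_5&=-231440955-d'\psi_1,
\end{align*}
and $\varphi_7=\varphi_5-995\varphi_6$. Let
$$\chi=\sqrt{30\sqrt3-9}=6.554504117556592000422233893780476436406\ldots$$
and write $\omega=\frac\kappa5(\chi+3i)(1+is)$ with $s\in\CC$. We need $|1+is|=1$. The two quantities that require high precision are
\begin{align*}
d'\Big(4\chi-26-\frac{551678259961}{d}+\frac{231440955}{d'}\Big)&=2.600696256700\cdot10^{-15},\\
P-2Q\Big(\frac{\chi}{6\sqrt3}-\frac12\Big)&=3.253269159214\cdot10^{-11}.
\end{align*}
The second is the value of $j/f$ at $s=0$. Eliminating $\varphi_1$ and $\psi_1$ from the second and fourth equations of \eqref{system} gives, to the digits shown,
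\begin{multline}\label{reduced}
(-433431.99726+1286866.61378\,i)\,d's+(0.65073+0.46569\,i)\,\lambda\\
=(-44.307366595+131.549298886\,i)\cdot10^{-12}.
\end{multline}
From \eqref{eps} we have
\begin{equation}\label{real}
(3+4i)\epsilon_+-(1+2i)\epsilon_-=D+\tfrac12.
\end{equation}
So the other two equations give $(2D+1)\lambda=(3+4i)\varphi_6+\psi_5$, and then determine $\lambda\zeta$. For $D\in[57,59]$ there is a unique solution, with
$$(D+\tfrac12)\lambda\approx(2.1218-1.4007\,i)\cdot10^{-16},\qquad s\approx4.917\cdot10^{-26}.$$
Substituting in \eqref{reduced} gives
$$\Im s\approx3.36\cdot10^{-34}\Big(\frac{205.88}{D+\frac12}-3.527\Big).$$
The bracket exceeds $0.04$ at $D=57$ and is below $-0.04$ at $D=59$. Since $|1+is|^2=1-2\Im s+|s|^2$ and $|s|^2<10^{-50}$, the intermediate value theorem provides $D$. We get
\begin{gather*}
D\approx57.9,\qquad \zeta\approx6.95-14.5\,i,\qquad \arg\lambda\approx-33.43^\circ,\\
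|j|\approx1.0809\cdot10^{-10},\qquad\arg j\approx144.65^\circ,\\
f\approx-2.51090+2.02180\,i,\qquad F\approx(2.75098+5.36025\,i)\cdot10^{-15}.
\end{gather*}

We next show that $j/(f-QF)$ is exactly real. Write $a\wedge b=\Im(\bar ab)$. The recurrences give $\Im\varphi_1=2\varphi_6\wedge\varphi_7$ and $\Im\psi_1=2\psi_4\wedge\psi_5$. By \eqref{system} and \eqref{real}, we have $\varphi_6\wedge\varphi_7=\lambda\wedge\psi_5$. Therefore $\Im(\varphi_1+\psi_1)=4j\wedge\psi_5=2F\wedge j$. On the other hand, $|\omega|^2=6\sqrt3$ gives $\nu\wedge\omega=3$, so
$$f\wedge g=3-\kappa\wedge\omega=-\tfrac14\Im(\varphi_1+\psi_1).$$
Hence $f\wedge j=-2Q\,f\wedge g=Q\,F\wedge j$, as required.

Numerically $j/(f-QF)\approx3.38882\cdot10^{-11}$. It follows that $k_1=3392691437540$ and $k_2=65758883539823$ are consecutive convergent denominators of $\theta$, with errors $1.478\cdot10^{-14}$ and $8.32\cdot10^{-15}$. Since $k_1+k_2>2Q$, the last assertion follows.
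\end{proof}

Fix this solution, and multiply all paths of \S\ref{sec:model} by $\lambda$, keeping the notation. The hypotheses of Lemma~\ref{first} hold. The numbers $\varphi_1,\dots,\varphi_6$ and $\psi_1,\dots,\psi_4$ are real to within $0.01^\circ$ in argument, an error absorbed by the margins below. Also $\varphi_6\approx6.0\cdot10^{-16}$ and $\psi_4\approx-2.405\cdot10^{-10}$.

\section{The polygon}\label{sec:polygon}

In this section we define the boundary, check the algebraic hypotheses of Proposition~\ref{fold}, and then prove that the boundary is simple.

\subsection{The sides}
Take the stem of $\tau_0$ as base point. Put $f_0=|f-QF|$, $j_0=|j|$, and $g_0=\theta f_0$. On the real line, mark the points congruent to $2kg_0$ modulo $2f_0$, for $-Q<k\leq Q$. By Proposition~\ref{numbers} the marks are more than $8|F|$ apart.

Associate a ramp to each interval as follows. Travel at unit speed in the direction of $j$, and at each mark insert the step $\beta^{-1}$ if $k\geq1$ and the step $\tau_0\beta\tau_0$ if $k\le0$. Regard the ramp as an element of $\Gamma$ whose planar part is a translation. Because of the spacing of the marks, up to an error of $2|F|$ it stays within $4^\circ$ of the direction of $f$, as seen from any of its points.

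The mark with $k=Q$ is at $f_0-j_0$. Let $V$ and $J$ be the ramps of the open intervals $(0,f_0-j_0)$ and $(f_0-j_0,f_0+j_0)$. The reflection in $f_0$ exchanges $k$ and $-k$, and each kind of step is the other traversed in reverse order. So $J$ is centrally symmetric and $\tau_1=J\tau_0$ is a half-turn. Set
$$\eta_1=\beta\tau_1,\qquad w=V\beta^{-1}.$$

\begin{lemma}\label{side}
We have $\eta^{-1}w\eta_1w^{-1}=s_2s_1$, where $s_2$ and $s_1$ are half-turns whose centers are displaced from that of $\eta$ by $g$ and $g+f$.
\end{lemma}
\begin{proof}
By the same symmetry, the ramp of $(0,2f_0]$ is
$$V\beta^{-1}J(\tau_0V^{-1}\tau_0)(\tau_0\beta\tau_0)=V\beta^{-1}\tau_1V^{-1}\eta=(w\eta_1w^{-1})^{-1}\eta .$$
The reflection in $g_0$ exchanges $k$ and $1-k$, and so also exchanges the two kinds of steps. Thus the bi-infinite ramp is invariant under half-turns $s_2$ and $s_1$ about its points with parameters $g_0$ and $g_0+f_0$. Its period is $s_1s_2$, which translates by $2(f-QF)+2QF=2f$.

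The interval $[0,2g_0)$ contains $\lfloor Q\theta\rfloor-\lfloor-Q\theta\rfloor=P$ marks, so $(0,g_0)$ contains $(P-1)/2$. The base point is displaced from the center of $\eta$ by $F/2$. So the displacement of the center of $s_2$ is $\theta(f-QF)+PF/2=(Pf-j)/(2Q)=g$.
\end{proof}

\subsection{The boundary word}
For the lower cap, $H$ is the free product of $H\cap\langle x_5,y_5,o_5\rangle$ and $\langle\bar v_5\bar u_5\bar v_5\rangle$. Define $\rho_-'$ to agree with $\rho_-$ on the first factor and to send the generator of the second to $\tau_1$. Then $\rho'_-(\bar u_5)=\eta_1$.

If $J$ contains $2k$ steps, this change moves the outer centers of level $5$ by $j+kF$. Set $n_5=46669+4k$. Recall that we conjugated level $5$ by $(x\alpha)^{-1}$, which rotates by $-90^\circ$. So after a rotation by $180^\circ$, its parameters for $\rho'_-$ are
$$h_5=-2i\lambda\epsilon_-=\kappa\psi_5/5,\qquad h_4=-\lambda+2(j+kF)+n_5\psi_5=\psi_4,$$
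by \eqref{system}. Likewise, after a rotation by $180^\circ$, the parameters for $\rho_+$ are $h_6=\varphi_6$ and $h_7=\kappa\varphi_7/5$. Hence both caps satisfy \eqref{start} and \eqref{own}.

Using \eqref{pole} and \eqref{couple}, conjugate level $0$ of each cap in $\Pi$ so that $\rho_+(u_0)=\eta^{-1}$ and $\rho'_-(u_0)=\eta_1$. We are still free to conjugate by powers of $u_0$. We arrange that the refined word of the upper cap arrives at $u_0$ along $\eta R$ and leaves along $R$, and that the refined word of the lower cap arrives along the axis of $\beta$. Define
$$c=\rho_+(\alpha_0^2)\cdot w\,\rho'_-(\alpha_0^2)\,w^{-1}.$$

The maps from cap coordinates to the plane rotate by powers of $i$, which Lemma~\ref{first}(2) determines. In the upper cap, the outgoing edge of level $7$ has direction $i$ in cap coordinates, and direction $\lambda\epsilon_+=\varphi_6/2$ in the plane. So the rotation is $-i$. In the lower cap, the incoming edge of level $5$, reversed, has directions $-i$ and $-\psi_4$. So the rotation is $i$.

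\begin{lemma}\label{algebra}
The element $c$ satisfies hypothesis (1) of Proposition~\ref{fold}. It is also a product of eight quarter-turns with centers in one translate of $\ZZ[i]$.
\end{lemma}
\begin{proof}
We have $\alpha_0^2=u_0\cdot v_0u_0v_0$. Since $u_0=\alpha^{-1}v\alpha$ in the generators of $\Pi$ and $v_0\notin H$, the second factor is conjugate in $H$ to $v$. In the lower cap it is therefore also conjugate in $H$ to $\bar v_5\bar u_5\bar v_5$. So its images $t_+$ and $t_-$ are half-turns. By Lemma~\ref{side},
$$c=(\eta^{-1}t_+\eta)\,s_2\,s_1\,(wt_-w^{-1}).$$
Measured from the center of $\eta$, the four centers are $i\kappa$, $i\kappa-i\nu$, $i\kappa-i\nu+i\omega$, and $i\kappa+i\omega$. This gives (1), and shows that the planar part of $c$ is trivial.

Also $\alpha_0^2=x_0\cdot y_0\cdot o_0x_0o_0\cdot o_0y_0o_0$. These four factors map to quarter-turns whose centers lie in $\ZZ[i]$ in cap coordinates. The centers of $u_0$ in the two caps differ by $f=i\omega$ in the plane. By \eqref{own} and the definition of $\omega$, the two lattices differ by $i(3+2i)$, so they coincide.
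\end{proof}

\subsection{Simplicity}

\begin{lemma}\label{axes}
The axes of $\rho_+(\alpha_0^2)$ and $\rho'_-(\alpha_0^2)$ are simple and lie within $0.46\,e_2$ of the grid paths of Lemma~\ref{first}.
\end{lemma}
\begin{proof}
For the upper cap, level $2$ is good by Lemma~\ref{base} and \eqref{induct}.

For the lower cap, passing from $\rho_-$ to $\rho_-'$ does not change the inner corner curves of level $5$. Up to $\Gamma$, each outer corner curve now consists of the ray $\beta^{-\infty}$ from the base point, the ramp $J$, and the image of the ray under $\tau_1$. This curve is simple. Indeed, the ray stays within $|F|/2$ of a line parallel to $F$. By Lemma~\ref{junction} it meets the first segment of $J$ only at the base point. That segment is longer than $8|F|$, and the rest of the curve stays beyond the strip containing the ray. The other end is symmetric.

Thus each edge of the level $5$ grid is replaced by a bent edge. If the edge runs from an outer vertex $0$ to an inner vertex $1$, the two parts have directions close to $-38.8^\circ$ and $62.8^\circ$ and meet near $0.71-0.57i$. The images of this path under half-turns at outer vertices and quarter-turns at inner vertices form an embedded grid. In it, disjoint segments are more than $e_5/3$ apart. The actual pieces stay within $e_5/7$ of these segments, so the proof of Lemma~\ref{splice} shows that level $4$ is good. By \eqref{induct}, so is level $2$.

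For both caps, the axis is now a splice within $e_2/3+3e_3<0.46\,e_2$ of a simple grid path, and Lemma~\ref{splice} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Join one period of each axis in Lemma~\ref{axes} by two translates of $V$, as prescribed by the word $c$. At the upper corners the joins are the curves of Lemma~\ref{junction}. At one lower corner $V$ is followed by $J$, and at the other by the ray $\beta^{-\infty}$. Both of these concatenations are ramps. So there is no backtracking, and we have described one period of the axis of $c$. We claim that it is a simple closed curve.

The cap curves lie within $0.49$ of parallel lines about $3/\sqrt5$ apart, so they are disjoint. The sides are disjoint, because they differ by a translation of $2i\kappa$ and lie within $4^\circ$ of the direction of $f$.

It remains to compare a side with a cap curve leaving the same corner. In cap coordinates, the line of $f$ makes an angle of about $24.6^\circ$ with $\kappa$. So, up to an error of $3|F|$, the side lies in the double cone
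$$[20^\circ,29^\circ]\cup[-160^\circ,-151^\circ]$$
at the corner. Up to a point reflection, the cap curve follows the rays of Lemma~\ref{first}(2), each refining the first edge of the preceding one. Beyond its first edge, the ray of level $k$ is more than $0.55\,e_k$ from the double cone. The curve deviates from that ray by less than $0.46\,e_2$ when $k=2$, and by less than $e_k/10$ at the later unbent levels. So it avoids the side there.

In the upper cap this applies through level $6$, where $3|F|<e_6/7$. The first edge of that level is covered by Lemma~\ref{junction}. In the lower cap it applies through level $4$. At level $5$ the bent ray also stays more than $0.55\,e_5$ from the double cone beyond its first edge. That edge meets the side only as prescribed, by the two ramps above and the argument for outer corner curves in Lemma~\ref{axes}. This proves the claim.

The curve has finitely many sides, since $c$ is a finite product of elements of $\Gamma$. Finally, the eight quarter-turns of Lemma~\ref{algebra}, conjugated by their prefixes, are the underlined letters of \eqref{sixteen}, taken over two periods in each cap. Each persists as a middle letter at every later level. Its corner curve consists of a ray from its stem and the image of that ray under the quarter-turn. So these stems occur in order on the boundary, and each quarter-turn carries the backward direction there to the forward direction. This is hypothesis (2), and Proposition~\ref{fold} completes the proof.
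\end{proof}

\begin{thebibliography}{SHU11}

\bibitem[AHU16]{AHU} Y. Araki, T. Horiyama, and R. Uehara, \emph{Common unfolding of regular tetrahedron and Johnson--Zalgaller solid}, J. Graph Algorithms Appl. \textbf{20} (2016), 101--114.

\bibitem[Aki07]{Aki} J. Akiyama, \emph{Tile-makers and semi-tile-makers}, Amer. Math. Monthly \textbf{114} (2007), 602--609.

\bibitem[C+25]{C+} L. Chung, E. D. Demaine, J. Diomidova, T. Kamata, J. Lynch, R. Uehara, and H. A. Zhang, \emph{All polyhedral manifolds are connected by a 2-step refolding}, arXiv:2505.07147.

\bibitem[D+23]{D+} E. D. Demaine, M. L. Demaine, J. Diomidova, T. Kamata, R. Uehara, and H. A. Zhang, \emph{Any Platonic solid can transform to another by $O(1)$ refoldings}, Comput. Geom. \textbf{113} (2023).

\bibitem[DK26]{DK} E. D. Demaine and T. Kamata, \emph{Almost all pairs of convex polyhedra have no common unfolding}, arXiv:2612.05415.

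\bibitem[DO07]{DO} E. D. Demaine and J. O'Rourke, \emph{Geometric folding algorithms: Linkages, origami, polyhedra}, Cambridge University Press, 2007.

\bibitem[HU10]{HU} T. Horiyama and R. Uehara, \emph{Nonexistence of common edge developments of regular tetrahedron and other Platonic solids}, China--Japan Joint Conference on Computational Geometry, Graphs and Applications, 2010.

\bibitem[SHU11]{SHU} T. Shirakawa, T. Horiyama, and R. Uehara, \emph{Construct of common development of regular tetrahedron and cube}, 27th European Workshop on Computational Geometry, 2011.

\end{thebibliography}
\end{document}
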